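\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\PP{{\mathcal P}}
\def\1{{\mathbf 1}}
\def\eps{{\varepsilon}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\by}{{\bar{y}}}
\newcommand{\bz}{{\bar{z}}}

\title{Negative regression and negative association for nested Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Wojtaszczyk proved the square negative correlation property for generalized Orlicz balls, and Pilipczuk and Wojtaszczyk strengthened it to negative association. We extend these results to sets, not necessarily convex, which are built by iterating Orlicz sums along a tree. We prove negative regression for any number of levels, and negative association for two levels. A comparison with independent coordinates follows. We also show that the balls of $l_p^N(l_q^k)$, $k\geq 2$, have negatively associated absolute values of coordinates for all $N$ if and only if $p\geq q$.
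\end{abstract}

\section{Introduction}
Let $K\subset\R^n$ be a bounded set of positive volume, invariant under changes of signs of the coordinates, and let $X$ be uniformly distributed on $K$. We ask in what sense the variables $Y_i=|X_i|$ are negatively dependent. The weakest property we consider is the {\em square negative correlation}, $\cov(X_i^2,X_j^2)\leq 0$ for $i\neq j$. Two stronger ones are standard. A random vector $Y$ is {\em negatively associated} \cite{JP} if
$$\cov\big(\varphi(Y_I),\psi(Y_J)\big)\leq 0$$
for all disjoint sets of indices $I,J$ and all bounded increasing $\varphi,\psi$. It has {\em negative regression} if, for the same $I,J,\psi$, the function
$$a\mapsto \E\big(\psi(Y_J)\,\big|\,Y_I=a\big)$$
is decreasing. In general negative regression does not imply negative association \cite{SH}.

The question arose in the work of Anttila, Ball and Perissinaki \cite{ABP} on the central limit problem, where the square negative correlation of $l_p^n$ balls was used to bound the variance of the squared Euclidean norm. Wojtaszczyk \cite{W1} proved this property for generalized Orlicz balls $\{\sum f_i(|x_i|)\leq 1\}$ with convex $f_i$. Pilipczuk and Wojtaszczyk \cite{PW} proved negative association for the same balls, with a form of negative regression as an intermediate step. Wojtaszczyk \cite{W2} then simplified the proof and allowed log-concave weights. As far as we know, \cite{W2} is still the most general result of this kind. The variance bound has since been proved for all convex bodies \cite{KL}, with the sharp constant in \cite{CK}. Negative dependence remains a special property: it can fail for unconditional bodies \cite{W1}, it gives comparisons with independent variables with constant one \cite{shao}, and it is the hypothesis of the recent paper \cite{BMM}.

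In this paper we pass from a single Orlicz sum to iterated ones. The basic example is
\begin{equation}\label{basic}
K=\Big\{x:\ \sum_{j=1}^N F_j\Big(\sum_{i\in B_j}f_i(|x_i|)\Big)\leq 1\Big\},
\end{equation}
where the blocks $B_j$ partition the coordinates and the $F_j$ are convex and increasing. Of the increasing functions $f_i$ we require only that $u\mapsto f_i(e^u)$ be convex. Our main result, Theorem \ref{main}, gives negative association for (\ref{basic}), also when further constraints are imposed on a nested family of partial sums. For any number of iterations it gives negative regression, together with the inequality between sections which is the main theorem of \cite{W1}. We do not know whether negative association holds beyond two levels.

The proof borrows several ideas. The cutting of a coordinate plane by lines of positive slope comes from \cite{W2}, where it was adapted from the localization method of \cite{KLS}. Conditioning on a coordinate which is positively correlated with the test function is the method of Feder and Mihail \cite{FM}. Passing monotonicity along a tree goes back to Efron's theorem \cite{efron} and to Pemantle \cite{pem}, who proved negative regression for certain binary measures built on trees from linear sums. The argument of \cite{PW,W2} uses that the coordinates in $I$ act on the others through one sum. This fails in (\ref{basic}) when $I$ and $J$ share several blocks, and the proof of Proposition \ref{na} is designed for that case.

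The paper is organized as follows. Section \ref{merge} contains a lemma which merges two coordinates into one. In Section \ref{trees} we use it to prove our results for log-concave measures attached to a tree, and in Section \ref{orlic} we apply them to nested Orlicz balls. Section \ref{conse} gives the comparison with independent coordinates. Section \ref{count} shows that the hypotheses cannot be dropped.

\paragraph{Notation}

The words increasing and decreasing are meant in the weak sense, and coordinatewise for functions of several variables. All functions are Borel. Conditional laws are the normalized sections of the given density, and are considered only where these sections have a positive integral.

By $\PP$ we denote the set of compactly supported log-concave probability measures on $\R$. Each of them is a point mass or has a log-concave density, and a weak limit of log-concave probability measures is log-concave \cite{borell}. We also use Pr\'ekopa's theorem \cite{prek}, that marginals of log-concave functions are log-concave, and Chebyshev's inequality, that an increasing and a decreasing function of one real random variable have non-positive covariance.

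A {\em tree} is a finite rooted tree with leaves $1,\ldots,n$ and root $r$, which is not a leaf. The vertices other than leaves are {\em inner}. An inner vertex may have a single child, and vertices with the same parent are {\em siblings}. Given a function $F_v$ for each vertex $v\neq r$, we put
$$S_i(x)=x_i\ \hbox{ for a leaf } i,\qquad S_v(x)=\sum_{c\ {\rm child\ of}\ v}F_c(S_c(x))\ \hbox{ for inner } v.$$
The tree with its functions has {\em two levels} if $F_v$ is the identity for every inner vertex $v\neq r$ which has an inner child. This restricts the non-linear functions, but not the depth of the tree.

Suppose that all $F_v:[0,\infty)\to[0,\infty)$ are increasing, that $F_v$ is convex for inner $v$, and that $u\mapsto F_i(e^u)$ is convex for each leaf $i$. For $c_v\in(0,\infty]$ the set
$$K=\{x\in\R^n:\ S_v(|x_1|,\ldots,|x_n|)\leq c_v \hbox{ for all inner } v\}$$
is called a {\em nested Orlicz ball}, provided it is bounded and has positive volume. The condition on the leaves holds for every increasing convex function, and for $t^p$ with any $p>0$.

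\section{The merging lemma}\label{merge}

A {\em needle} is the image of a measure from $\PP$ under a map $t\mapsto(\alpha_1+\beta_1t,\alpha_2+\beta_2t)$ with $\beta_1,\beta_2\geq0$ not both zero. Our aim in this section is the following variant of the localization in \cite{W2}.

\begin{lemma}\label{loc}
Let $\nu=\nu_1\otimes\nu_2$ with $\nu_1,\nu_2\in\PP$, and let $s(x)=F_1(x_1)+F_2(x_2)$, where $F_1,F_2:\R\to\R$ are convex and strictly increasing. Let $w:\R\to(0,\infty)$ be continuous and decreasing, $\kappa:\R\to\R$ continuous and monotone, and $g:\R^2\to\R$ continuous. If
$$\int\kappa(s)w(s)\,d\nu=0\qquad\hbox{and}\qquad\int g\,d\nu>0,$$
then both relations hold with $\nu$ replaced by some needle.
\end{lemma}

We need a one-dimensional fact, which is a form of a known property of the reversed hazard rate order (see \cite[Section 1.B]{SS}).

\begin{lemma}\label{one}
Let $\lambda\in\PP$, let $F:\R\to\R$ be convex and strictly increasing, and let $w:\R\to(0,\infty)$ be continuous and decreasing. Let $U_a$ have law proportional to $w(a+F(u))\,d\lambda(u)$. Then $a+F(U_a)$ is stochastically increasing in $a$. If $w$ is log-concave, then $U_a$ is stochastically decreasing in $a$.
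\end{lemma}

\begin{proof}
The function $H(t)=\lambda\{F\leq t\}$ is log-concave by Pr\'ekopa's theorem. Fix $a<a'$ and take $T$ larger than all the values of $a'+F$ on the support of $\lambda$. There is a measure $\pi$ on $(-\infty,T]$ with $w(z)=\pi([z,T])$ for $z\leq T$. By Fubini's theorem the probabilities of the events $a+F(U_a)\leq z$ and $a+F(U_a)>z$ are proportional to
$$\int H(\min\{t,z\}-a)\,d\pi(t)\qquad\hbox{and}\qquad\int\big(H(t-a)-H(z-a)\big)_+\,d\pi(t),$$
and similarly for $a'$. We must show that the first probability does not grow when $a$ is replaced by $a'$. This is clear if $H(z-a')=0$. Otherwise divide both integrals by $H(z-a)$. By log-concavity, replacing $a$ by $a'$ decreases $H(t-a)/H(z-a)$ for $t\leq z$ and increases it for $t\geq z$. So the first quotient decreases and the second increases, as required.

If $w$ is log-concave, then $w(a'+F(u))/w(a+F(u))$ is decreasing in $u$. The second claim follows from Chebyshev's inequality.
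\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
If $\nu_1$ or $\nu_2$ is a point mass, then $\nu$ is a needle. Otherwise $\nu$ has a density which is positive inside a rectangle $C_0$, its support. We may assume that $\kappa$ is increasing. Call $C\subset C_0$ a {\em cell} if it is closed and convex, has non-empty interior, is closed under coordinatewise minimum and maximum, and satisfies $\int_C\kappa(s)w(s)\,d\nu=0$. Thus $C_0$ is a cell.

We claim that for every cell $C$ and every $c\in\R$
\begin{equation}\label{half}
\int_{C\cap\{x_i\geq c\}}\kappa(s)w(s)\,d\nu\geq0,\qquad i=1,2.
\end{equation}
By symmetry take $i=1$. As $C$ is closed under minimum and maximum, its vertical sections are intervals $[\alpha(x_1),\beta(x_1)]$ with $\alpha$ and $\beta$ increasing. Consider
$$\frac{\int_\alpha^\beta\kappa(a+F_2(u))\,w(a+F_2(u))\,d\nu_2(u)}{\int_\alpha^\beta w(a+F_2(u))\,d\nu_2(u)}.$$
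This is increasing in $a$, by Lemma \ref{one} for $\nu_2$ conditioned on $[\alpha,\beta]$. It is increasing in $\alpha$ and in $\beta$, being an average of an increasing function of $u$. Hence the conditional mean of $\kappa(s)$ given $x_1$, under the measure $\1_Cw(s)\,d\nu$, is increasing in $x_1$. Its total mean is zero, and (\ref{half}) follows.

Let $\xi$ be an interior point of a cell $C$. For $0\leq\theta\leq\pi/2$ put
$$H_\theta=\{x:\ (x_1-\xi_1)\cos\theta\geq(x_2-\xi_2)\sin\theta\}.$$
The integral of $\kappa(s)w(s)$ over $C\cap H_\theta$ is continuous in $\theta$. By (\ref{half}) it is non-negative for $\theta=0$ and non-positive for $\theta=\pi/2$, so it vanishes for some $\theta$. Both closed half-planes bounded by $\partial H_\theta$ are closed under minimum and maximum. Thus a line through $\xi$ divides $C$ into two cells. On one of them the $\nu$-average of $g$ is at least as large as on $C$.

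Enumerate the rational points of the plane as $\xi^1,\xi^2,\ldots$. If $\xi^l$ is interior to $C_{l-1}$, cut through it and let $C_l$ be the cell just selected. Otherwise let $C_l=C_{l-1}$. The convex set $\bigcap C_l$ has no rational interior point, so it is a segment or a point. It is closed under maximum, so it does not have negative slope. A subsequence of the log-concave measures $\nu(\,\cdot\,|C_l)$ converges weakly to a log-concave measure $\eta$ on $\bigcap C_l$, which is therefore a needle. By continuity $\int\kappa(s)w(s)\,d\eta=0$ and $\int g\,d\eta\geq\int g\,d\nu>0$.
\end{proof}

\section{Measures on trees}\label{trees}

Fix a tree. For $v\neq r$ let $F_v:\R\to\R$ be convex and increasing. For inner $v$ let $w_v:\R\to[0,\infty)$ be decreasing, log-concave and upper semicontinuous. Put
$$W(x)=\prod_{v\ {\rm inner}}w_v(S_v(x)).$$
Every $S_v$ is convex and increasing, so $W$ is log-concave and decreasing. We shall prove:

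\begin{thm}\label{general}
Let $Y$ have density $W(x)\prod_i\rho_i(x_i)$, where the functions $\rho_i:\R\to[0,\infty)$ are log-concave. Then:
\begin{enumerate}
\item[(a)] $Y$ has negative regression;
\item[(b)] for $i\neq j$ the density $m$ of $(Y_i,Y_j)$, obtained by integrating out the other variables, satisfies
\begin{equation}\label{cross}
m(y,\bz)\,m(\by,z)\geq m(y,z)\,m(\by,\bz)\qquad\hbox{for } y>\by,\ z>\bz;
\end{equation}
\item[(c)] if the tree has two levels, $Y$ is negatively associated.
\end{enumerate}
\end{thm}

We first work with {\em regular systems}. In these all $F_v$ are strictly increasing, all $w_v$ are positive (hence continuous), and each leaf carries a measure $\nu_i\in\PP$. Expectations refer to the probability measure proportional to $W\,d\nu_1\cdots d\nu_n$. Conditioning on $x_i=a$ means replacing $\nu_i$ by $\delta_a$. Adding a leaf with measure $\delta_0$ and the identity function changes nothing.

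Suppose that the leaves $1,2$ are siblings. Then $W$ depends on $x_1,x_2$ only through $s=F_1(x_1)+F_2(x_2)$. The {\em contracted tree} has, in place of these two leaves, one leaf with variable $s$ and the identity function. We may also {\em merge} the two leaves, by replacing $\nu_1\otimes\nu_2$ with a needle. This gives a regular system with one leaf fewer, whose new leaf has the function $F_1(\alpha_1+\beta_1t)+F_2(\alpha_2+\beta_2t)$. Merging keeps increasing functions increasing, and preserves the property of having two levels.

\begin{prop}\label{nr}
Let $k$ be a leaf of a regular system.
\begin{enumerate}
\item[(i)] If $\psi$ is a continuous increasing function of the other coordinates, then $\E(\psi\,|\,x_k=a)$ is decreasing in $a$.
\item[(ii)] For a leaf $i\neq k$ let $V_a(t)$ be the integral of $W$ over the remaining leaves when $x_k=a$ and $x_i=t$. Then $V_{a'}/V_a$ is decreasing for $a<a'$.
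\end{enumerate}
\end{prop}

\begin{proof}
For a given tree, (i) implies (ii). Indeed, take $\nu_i$ uniform on $[\alpha,\beta]$ and let $\psi$ approximate $\1_{\{x_i>\gamma\}}$, where $\alpha<\gamma<\beta$. Then (i) gives
$$\frac{\int_\alpha^\gamma V_{a'}}{\int_\alpha^\gamma V_a}\geq\frac{\int_\gamma^\beta V_{a'}}{\int_\gamma^\beta V_a}.$$
For $t<t'$ apply this to the triples $(t-\eps,t,t')$ and $(t,t',t'+\eps)$, and let $\eps\to0$.

We prove (i) by induction on the number of vertices. Fix $a<a'$.

{\em Case 1: two leaves other than $k$, say $1$ and $2$, are siblings.} Let $\nu=\nu_1\otimes\nu_2$. Integrating $W$ over the leaves other than $1,2,k$ gives functions $w(s)$ for $x_k=a$ and $\tilde w(s)$ for $x_k=a'$. They are positive, continuous and decreasing on $\R$. By (ii) for the contracted tree, $\tilde w/w$ is decreasing. Integrating $\psi W$ in the same way gives continuous functions $P(x_1,x_2)$ and $\tilde P(x_1,x_2)$. Put
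$$Z=\int w(s)\,d\nu,\quad\tilde Z=\int\tilde w(s)\,d\nu,\quad\kappa=\frac{\tilde w}{\tilde Zw}-\frac1Z,\quad g=\frac{\tilde P}{\tilde Z}-\frac PZ.$$
Then $\int\kappa(s)w(s)\,d\nu=0$, and if (i) fails for $a,a'$, then $\int g\,d\nu>0$. Lemma \ref{loc} yields a needle $\eta$ with
$$\frac1{\tilde Z}\int\tilde w(s)\,d\eta=\frac1Z\int w(s)\,d\eta,\qquad\frac1{\tilde Z}\int\tilde P\,d\eta>\frac1Z\int P\,d\eta.$$
Dividing, we see that (i) fails in the merged system. This contradicts the induction hypothesis.

{\em Case 2: a vertex $v\neq r$ has a leaf $i\neq k$ as its only child.} Delete $v$ and attach $i$ to the parent of $v$. Give it the function $F_v\circ F_i$ and the measure in $\PP$ proportional to $w_v(F_i(t))\,d\nu_i(t)$. The law of $x$ is unchanged and the induction hypothesis applies.

{\em Case 3: neither of the above holds.} Then every inner vertex is an ancestor of $k$, since a deepest inner vertex without this property would give Case 1 or Case 2. Let $v_1,\ldots,v_d=r$ be the ancestors of $k$, starting from its parent. Each has at most one leaf other than $k$ as a child. After adding leaves we may assume that $v_j$ has exactly one, with variable $u_j$, function $f_j$ and measure $\lambda_j$. Thus
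$$A_0=F_k(x_k),\qquad S_{v_j}=A_{j-1}+f_j(u_j),\qquad A_j=F_{v_j}(S_{v_j})\quad(j<d).$$
Define $M_d=w_r$ and, for $j<d$,
$$M_j(t)=w_{v_j}(t)\int M_{j+1}\big(F_{v_j}(t)+f_{j+1}(u)\big)\,d\lambda_{j+1}(u).$$
These functions are positive and decreasing, and log-concave by Pr\'ekopa's theorem. Given $x_k,u_1,\ldots,u_{j-1}$, the law of $u_j$ is proportional to $M_j(A_{j-1}+f_j(u))\,d\lambda_j(u)$.

Generate $u_1,\ldots,u_d$ successively from the quantile functions of these laws, using the same independent uniform variables for $x_k=a$ and for $x_k=a'$. Mark the second outcome by primes. If $A_{j-1}\leq A'_{j-1}$, the two parts of Lemma \ref{one} give $S_{v_j}\leq S'_{v_j}$ and $u_j\geq u_j'$, and the first of these gives $A_j\leq A_j'$. Since $A_0\leq A_0'$, we obtain $u_j\geq u'_j$ for all $j$. This proves (i), without using the induction hypothesis.
\end{proof}

\begin{cor}\label{root}
In a regular system $\cov(\varphi,S_r)\geq0$ for every continuous increasing $\varphi$.
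\end{cor}

\begin{proof}
Take $R$ with $|S_r|<R$ on the support of the measure. Add a new root whose children are $r$ and a new leaf $k$, both with the identity function, and whose weight is $\exp(-\eps(t+R)_+^2/2)$. For $\theta>0$ compare $x_k=0$ with $x_k=\theta/\eps$ in Proposition \ref{nr}(i). Letting $\eps\to0$ we get, in the original system,
$$\frac{\E\,\varphi e^{-\theta S_r}}{\E\,e^{-\theta S_r}}\leq\E\varphi.$$
It remains to differentiate at $\theta=0$.
\end{proof}

\begin{prop}\label{na}
In a regular system with two levels, $\cov(\varphi(x_I),\psi(x_J))\leq0$ for disjoint $I,J$ and continuous increasing $\varphi,\psi$.
\end{prop}

\begin{proof}
Take a counterexample with the fewest leaves. We may assume that every leaf lies in $I$ or in $J$.

{\em Step 1: no two sibling leaves lie both in $I$ or both in $J$.} By symmetry suppose that $1,2\in I$ are siblings. Subtracting a constant, assume $\E\psi=0$. Let $w(s)$, $\kappa(s)w(s)$ and $g(x_1,x_2)$ be the integrals of $W$, $\psi W$ and $\varphi\psi W$ over the other leaves. The function $\kappa$ is decreasing, by Proposition \ref{nr}(i) for the contracted tree. The relations $\E\psi=0$ and $\E\varphi\psi>0$ are exactly the two hypotheses of Lemma \ref{loc}. So they hold in a merged system as well, which contradicts minimality.

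{\em Step 2: a normal form.} Call an inner vertex a {\em block} if all its children are leaves. Whenever the parent of a leaf is not a block, insert between them a vertex with the identity function and weight $1$. Now the parent of every leaf is a block. By Step 1, after adding leaves, the $j$th block has exactly two children: a leaf in $I$ with variable $y_j$, and a leaf in $J$ with variable $z_j$. As the tree has two levels,
\begin{equation}\label{sum}
S_r=\sum_j\Phi_j,\qquad\Phi_j=G_j\big(f_j(y_j)+g_j(z_j)\big),
\end{equation}
with strictly increasing convex $G_j,f_j,g_j$. If the root is itself a block, we take $G_1$ to be the identity. Minimality of the number of leaves will not be used again.

{\em Step 3: shrinking the supports.} Let $\delta=\cov(\varphi,\psi)>0$. For each $j$ condition the measure of the leaf $y_j$ on a closed subinterval $L_j$ of its support, taking a point mass if $L_j$ is a point. The conditioned measure depends weakly continuously on the endpoints, so the covariance is a continuous function of the endpoints of all the $L_j$. By compactness, among the choices with covariance at least $\delta$ there is one which minimizes the total length of the $L_j$. We pass to this system. Some $L_j$ is not a point, as otherwise $\varphi$ would be almost surely constant.

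Let $c$ be an interior point of some $L_j$, and let $A=\{y_j>c\}$. Put $\Delta\varphi=\E(\varphi|A)-\E(\varphi|A^c)$ and define $\Delta\psi$ likewise. Then
$$\cov(\varphi,\psi)=\P(A)\cov(\varphi,\psi|A)+\P(A^c)\cov(\varphi,\psi|A^c)+\P(A)\P(A^c)\,\Delta\varphi\,\Delta\psi.$$
Both conditional covariances are smaller than $\delta$ by the choice of the intervals, so $\Delta\varphi\,\Delta\psi>0$. Proposition \ref{nr}(i) gives $\Delta\psi\leq0$. Hence $\Delta\varphi<0$, that is,
\begin{equation}\label{neg}
\cov(\varphi,\1_{\{y_j>c\}})<0\qquad\hbox{for every $j$ and every $c$ interior to $L_j$.}
\end{equation}

{\em Step 4: the contradiction.} Let $h_j(y)=\E(\Phi_j\,|\,y_j=y)$, a continuous function. Integrating $W$ over the leaves outside the $j$th block gives a positive, continuous, decreasing function of $f_j(y_j)+g_j(z_j)$. By Lemma \ref{one} the conditional law of this sum given $y_j=y$ is stochastically increasing in $y$. These laws are distinct, since the left ends of their supports are. Hence $h_j$ is strictly increasing. Now
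$$\cov(\varphi,\Phi_j)=\E\,\cov(\varphi,\Phi_j\,|\,y_j)+\int_{L_j}\cov(\varphi,\1_{\{y_j>c\}})\,dh_j(c).$$
For fixed $y_j$ the function $\Phi_j$ is increasing in $z_j$, while $\E(\varphi\,|\,y_j,z_j)$ is decreasing in $z_j$ by Proposition \ref{nr}(i). So the first term is non-positive by Chebyshev's inequality. The second term is zero if $L_j$ is a point, and negative otherwise by (\ref{neg}). Summing over $j$ and using (\ref{sum}) we get $\cov(\varphi,S_r)<0$, contrary to Corollary \ref{root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For regular systems and continuous test functions, (a) follows from Proposition \ref{nr}(i) by changing the fixed coordinates one at a time. Part (b) is Proposition \ref{nr}(ii), and (c) is Proposition \ref{na}. We reduce the general case to this one.

Mollification preserves monotonicity and converges almost everywhere, so we may take the bounded test functions to be continuous. The density of $Y$ is log-concave, hence bounded by $Ae^{-B|x|}$ for some $A,B>0$, and all its sections are integrable. The factors $\rho_i$ of the fixed coordinates cancel, or else make both sides of (\ref{cross}) vanish. Each claim is thus an inequality between integrals over the free coordinates. These integrals converge, by dominated convergence, under the following three successive approximations.

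First, restrict each $\rho_i$ of a free coordinate to a compact subinterval of the interior of its support, and let these intervals exhaust the interior. Second, with the intervals fixed, replace $w_v=e^{-Q_v}$ by $e^{-Q_{v,l}}$, where
$$Q_{v,l}(t)=\inf_{u\in\R}\big(Q_v(t+u)+l|u|\big).$$
For large $l$ these functions are finite, convex and increasing. They increase to $Q_v$ as $l\to\infty$, because $Q_v$ is convex and lower semicontinuous. Third, with $l$ fixed, replace each $F_v$ other than the identity by $F_v(t)+\eps t$, and let $\eps\to0$. The resulting systems are regular, and they have two levels if the original one does.
\end{proof}

\section{Nested Orlicz spaces}\label{orlic}

We now return to a vector $X$ uniformly distributed on a ball $K$. As in \cite{W1}, for fixed $i\neq j$ let $m(y,z)$ be the $(n-2)$-dimensional volume of $K\cap\{x_i=y,\ x_j=z\}$.

\begin{thm}\label{main}
Let $K$ be a nested Orlicz ball. Then the vector $(|X_1|,\ldots,|X_n|)$ has negative regression on $(0,\infty)^n$, and (\ref{cross}) holds for all $y>\by>0$ and $z>\bz>0$. If $K$ has two levels, this vector is negatively associated.
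\end{thm}

Negative regression and Chebyshev's inequality give at once:

\begin{cor}\label{weak}
For any nested Orlicz ball, any bounded increasing $f$ and any bounded increasing function $\psi$ of the variables $|X_j|$, $j\neq i$, we have $\cov(f(|X_i|),\psi)\leq0$. In particular $K$ has the square negative correlation property.
\end{cor}

For a tree with one inner vertex and convex leaf functions we recover the results of \cite{W1} and \cite{PW}. Theorem \ref{main} also gives negative association in the following cases.
\begin{itemize}
\item The balls (\ref{basic}), among them the balls of $l_p^N(l_q^k)$ for $0<q\leq p<\infty$. For the latter take $f_i(t)=t^q$ and $F_j(t)=t^{p/q}$.
\item Bounded intersections of cylinders $\{\sum_{i\in A}f_i(|x_i|)\leq c_A\}$, where $A$ runs over a family of sets any two of which are disjoint or nested.
\item Non-convex sets $\{\sum f_i(|x_i|)\leq1\}$ with $f_i$ increasing and $f_i(e^u)$ convex, for instance $\{\sum|x_i|^{p_i}\leq1\}$ with arbitrary $p_i>0$.
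\end{itemize}
Negative regression holds, in addition, for the balls of all iterated spaces $l_{p_1}(l_{p_2}(\cdots l_{p_d}))$ with $\infty>p_1\geq\cdots\geq p_d>0$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $Y_i=\log|X_i|$. The density of $Y$ is proportional to $W(u)\prod e^{u_i}$, where $W$ is built on the same tree as follows. The leaf functions are $F_i(e^u)$, and the weights are $w_v=\1_{(-\infty,c_v]}$, with $w_v=1$ if $c_v=\infty$. The functions $F_v$ at inner vertices are extended to negative arguments by $F_v(0)$, except that the identity is extended as the identity.

Thus Theorem \ref{general} applies to $Y$. Negative regression and negative association are preserved by the increasing change of variables $|X_i|=e^{Y_i}$. The density of $(Y_i,Y_j)$ at $(\log y,\log z)$ is a constant multiple of $yz\,m(y,z)$, and the extra factors cancel in (\ref{cross}).
\end{proof}

\section{The consequences}\label{conse}

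Let $X^*$ be a vector with independent coordinates, such that $X_i^*$ has the law of $X_i$. Corollary \ref{weak} is enough to compare $X$ with $X^*$, so the results below hold for any number of levels. We follow a standard replacement argument (see \cite{rusch}, \cite{shao}).

\begin{thm}\label{comp}
Let $K$ be a nested Orlicz ball, and let $\Psi$ be a $C^2$ function on $\R^n$ with $\partial_i\partial_j\Psi\geq0$ on $[0,\infty)^n$ for $i\neq j$. Then
$$\E\Psi(|X_1|,\ldots,|X_n|)\leq\E\Psi(|X_1^*|,\ldots,|X_n^*|).$$
\end{thm}

\begin{proof}
Take $X^*$ independent of $X$, and replace $|X_k|$ by $|X_k^*|$ for $k=1,\ldots,n$ in turn. At the $k$th step the old expectation minus the new one equals
$$\int_0^\infty\cov\Big(\1_{\{|X_k|>c\}},\ \partial_k\Psi\big(|X_1^*|,\ldots,|X_{k-1}^*|,c,|X_{k+1}|,\ldots,|X_n|\big)\Big)\,dc.$$
For fixed $X^*$ the second argument is an increasing function of $|X_{k+1}|,\ldots,|X_n|$. So the integrand is non-positive by Corollary \ref{weak}.
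\end{proof}

\begin{cor}
Let $K$ be a nested Orlicz ball and let $a_i\geq0$. For every convex $\Lambda:\R\to\R$ and every real $p\geq3$,
$$\E\Lambda\Big(\sum a_iX_i^2\Big)\leq\E\Lambda\Big(\sum a_i(X_i^*)^2\Big),\qquad\E\Big|\sum a_iX_i\Big|^p\leq\E\Big|\sum a_iX_i^*\Big|^p.$$
\end{cor}

\begin{proof}
For the first inequality we may assume that $\Lambda$ is smooth, and take $\Psi(t)=\Lambda(\sum a_it_i^2)$. For the second take $\Psi(t)=\E|\sum\eps_ia_it_i|^p$ with independent random signs $\eps_i$. The function $h(u)=p(p-1)|u|^{p-2}$ is convex. With $A=a_it_i$, $B=a_jt_j$ and $R=\sum_{l\neq i,j}\eps_la_lt_l$ we have, for $t\geq0$,
$$\partial_i\partial_j\Psi=\frac{a_ia_j}4\,\E\big(h(R+A+B)+h(R-A-B)-h(R+A-B)-h(R-A+B)\big)\geq0.$$
Since the laws of $X$ and $X^*$ are invariant under changes of signs, Theorem \ref{comp} gives the claim.
\end{proof}

For generalized Orlicz balls and even integers $p$, the second inequality appears in \cite{PW}.

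\section{The counterexamples}\label{count}

The body $\{|x|+\max\{|y|,|z|\}\leq1\}$ is the intersection of two Orlicz cylinders whose sets of coordinates overlap without being nested. By \cite{W1} it does not have the square negative correlation property. So the tree structure cannot be dropped.

The condition on the leaves is necessary for (\ref{cross}) to hold at all radii. Let $f$ be continuous, strictly increasing and unbounded, with $f(0)=0$. For $K=\{|x_1|+|x_2|+f(|x_3|)\leq c\}$ we have $m(y,z)=2f^{-1}(c-y-z)$ when $y,z>0$ and $y+z<c$. Given $0<b<t$, take $\by=\bz=1$, $y=z=1+b$ and $c=t+b+2$. Then (\ref{cross}) reads $f^{-1}(t)^2\geq f^{-1}(t-b)f^{-1}(t+b)$. Thus if (\ref{cross}) holds for all $c$, then $\log f^{-1}$ is concave, which means that $f(e^u)$ is convex.

Finally, for mixed norms the convexity of the inner functions marks the exact threshold.

\begin{thm}
Let $k\geq2$ and $0<p,q<\infty$, and let $X$ be uniformly distributed on
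$$K_N=\Big\{x\in\R^{N\times k}:\ \sum_{j=1}^N\Big(\sum_{i=1}^k|x_{ji}|^q\Big)^{p/q}\leq1\Big\}.$$
If $p\geq q$, the variables $|X_{ji}|$ are negatively associated for every $N$. If $p<q$, then $\cov(X_{11}^2,X_{12}^2)>0$ for all large $N$.
\end{thm}

\begin{proof}
The first claim is contained in Theorem \ref{main}. For the second put $n=Nk$, and let $Y\in\R^k$ have density proportional to $\exp(-\|y\|_q^p)$. If $h$ is homogeneous of degree $d$, then
$$\int_{\R^n}h(x)\exp\Big(-\sum_j\|x_j\|_q^p\Big)\,dx=\Gamma\Big(1+\frac{n+d}p\Big)\int_{K_N}h(x)\,dx.$$
Hence
$$\frac{\E X_{11}^2X_{12}^2}{(\E X_{11}^2)^2}=\frac{\E Y_1^2Y_2^2}{(\E Y_1^2)^2}\cdot\frac{\Gamma(1+\frac{n+2}p)^2}{\Gamma(1+\frac np)\,\Gamma(1+\frac{n+4}p)},$$
and the last factor tends to $1$ as $N\to\infty$. In polar coordinates with respect to $\|\cdot\|_q$, the first factor equals a constant independent of $p$ times
$$R(p)=\frac{\Gamma(\frac kp)\,\Gamma(\frac{k+4}p)}{\Gamma(\frac{k+2}p)^2}.$$
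For $p=q$ the coordinates of $Y$ are independent, so this constant is $1/R(q)$. The series for the second derivative of $\log\Gamma$ gives
$$\log R(p)=\int_0^2\!\int_0^2\sum_{l=0}^\infty\frac{ds\,dt}{(k+s+t+lp)^2},$$
which is strictly decreasing in $p$. Therefore for $p<q$ the ratio $\E X_{11}^2X_{12}^2/(\E X_{11}^2)^2$ tends to $R(p)/R(q)>1$.
\end{proof}

\end{document}
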